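\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\endofproof}{\hfill$\Box$\par\medskip}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{\sc A Short Proof that Finding Small Triangulations of Convex
$3$-Polytopes is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Below, De Loera and
Richter-Gebert that it is NP-complete to decide whether a convex $3$-polytope
can be triangulated with at most $K$ tetrahedra. The proof also excludes a
polynomial time approximation scheme, unless $P=NP$.
\end{abstract}

\section{Introduction}

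To {\em triangulate} a convex $3$-polytope $P$ is to write it as a union of
tetrahedra, spanned by vertices of $P$, so that any two of them are disjoint or
meet in a face of both. The number of tetrahedra is the {\em size} of the
triangulation, and we write $t(P)$ for the least possible size. As input to an
algorithm, a polytope is given by the rational coordinates of its vertices.

Small triangulations of $3$-polytopes play a central role in the work of
Sleator, Tarjan and Thurston on rotations in binary trees \cite{STT88}. The
question of computing them efficiently was raised by Bern and Eppstein
\cite{BE92}, and was answered by Below, De Loera and Richter-Gebert
\cite{BDR04}:

\begin{theorem}\label{main}
The following problem is NP-complete: for a convex $3$-polytope $P$ and a
positive integer $K$, decide whether $t(P)\le K$.
\end{theorem}

Their proof, the only one we are aware of, adapts the transformation from SAT
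that Ruppert and Seidel \cite{RS92} devised for non-convex polyhedra; see
\cite{ORo00} for an overview. It convexifies Sch\"onhardt polytopes into
cupolas, determines their visibility cones by oriented matroid computations,
and glues them to a polytope that is built in five stages so as to admit a
sweeping triangulation. The proof given here needs no Sch\"onhardt polytopes,
cupolas, visibility cones or sweep. It also yields a little more:

\begin{corollary}\label{maincoro}
\begin{enumerate}
\item There is a $\delta>0$ such that, unless $P=NP$, no polynomial algorithm
finds a triangulation of size at most $(1+\delta)\,t(P)$ for every convex
$3$-polytope $P$.
\item The problem of Theorem \ref{main} stays NP-hard if triangulations may
have additional vertices in the interior of $P$.
\end{enumerate}
\end{corollary}

We keep one gadget of the original proof, which goes back to Below, Brehm,
De Loera and Richter-Gebert \cite{BBDR00}. Distinct vertices
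$a,b,q_0,\dots,q_{m+1}$ of $P$ form a {\em vertex-edge chain} with {\em base}
$(a,b)$ if the triangles $(a,q_j,q_{j+1})$ and $(b,q_j,q_{j+1})$ are facets of
$P$ for $j=0,\dots,m$. A chain costs about $m$ tetrahedra if its base is used,
and about $2m$ otherwise. In \cite{BDR04} this serves to force {\em all} bases
into the triangulation, and the choices are made elsewhere. Our idea is to let
the bases {\em cross}. A triangulation can then use only an independent set in
the crossing graph of the bases, and it saves $m$ tetrahedra for each member of
that set.

For this we need a lower bound that can be added up over disjoint chains. The
following is a local variant of the bound in \cite{BBDR00}.

\begin{lemma}\label{count}
Let $a,b,q_0,\dots,q_{m+1}$ be a vertex-edge chain of $P$. In every
triangulation of $P$ at least $m$ tetrahedra have three or more vertices among
these points. If $(a,b)$ is not an edge of the triangulation, at least $2m$ do.
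\end{lemma}

\proof Let $1\le j\le m$. The tetrahedra around the boundary edge $(a,q_j)$
form a sequence $(a,q_j,w_{r-1},w_r)$, where $w_0,w_1,\dots$ leads from
$q_{j-1}$ to $q_{j+1}$. Take the first $r$ with
$w_r\notin\{q_0,\dots,q_{j-1}\}$. Among the points $q_0,\dots,q_{m+1}$ that
belong to $(a,q_j,w_{r-1},w_r)$, the point $q_j$ has the second smallest index.
So different $j$ give different tetrahedra, and we have found $m$ tetrahedra of
the required kind that contain $a$. In the same way we find $m$ that contain
$b$. A tetrahedron on both lists has the edge $(a,b)$.
\endofproof

The construction involves one small parameter $\varepsilon$. As in
\cite{BDR04}, it is chosen by the following observation.

\begin{lemma}\label{open}
Given a list of rational polynomials in $\varepsilon$, all positive at $0$, one
can find in polynomial time a rational $\varepsilon>0$ at which all are
positive.
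\end{lemma}

\proof The polynomial $\sum_r c_r\varepsilon^r$ is positive for
$0<\varepsilon\le c_0/\sum_r|c_r|$. Take the least of these bounds.
\endofproof

The paper is arranged as follows. Section \ref{blocks} turns a family of
triangles into a polytope made of vertex-edge chains, and proves an upper bound
that matches Lemma \ref{count}. Section \ref{transformation} gives explicit
triangles that encode a given graph, and proves Theorem \ref{main}. Section
\ref{conclusions} contains the proof of Corollary \ref{maincoro} and some
remarks.

\section{Basic Building Blocks}\label{blocks}

We use two textbook constructions (see Chapters 2 and 4 of \cite{DRS10}).

{\em Lifting.} Assign a height to each vertex of a $3$-polytope $Q$. The lower
facets of the convex hull of the lifted points in $\mathbb{R}^4$ project to the
cells of a subdivision of $Q$. This subdivision can be refined to a
triangulation without new vertices.

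{\em Placing.} Let $p$ be a point outside a triangulated $3$-polytope $Q$. Join
$p$ to each boundary triangle whose plane strictly separates $p$ from the
interior of $Q$. This extends the triangulation to $\conv(Q\cup\{p\})$.

\subsection{The Fan}

Let $(a,q,b)$ be a triangle in $\mathbb{R}^3$, and let $A,B$ be affine
functions with
\[
A(a)=A(q)=0<A(b),\qquad B(b)=B(q)=0<B(a).
\]
Scale them so that $A(b)=B(a)=1$, and choose a nonzero affine function $C$ that
vanishes on the triangle. Then $(A,B,C)$ is a system of affine coordinates in
which $q=(0,0,0)$, $a=(0,1,0)$ and $b=(1,0,0)$. For $m\ge1$ and $\varepsilon>0$
we replace $q$ by the points
\[
q_j=(j^2\varepsilon^2,\;j^2\varepsilon^2,\;j\varepsilon),\qquad j=0,\dots,m+1,
\]
of a parabola. We call $F=\conv\{a,b,q_0,\dots,q_{m+1}\}$ the {\em fan} of the
triangle, and $q_1,\dots,q_m$ its {\em inner} vertices.

For $0\le j<l\le m+1$ consider the affine function
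\[
A_{jl}=A-(j+l)\,\varepsilon\,C+jl\,\varepsilon^2\,(1+A-B).
\]
Substitution gives
\begin{equation}\label{values}
A_{jl}(a)=0,\qquad A_{jl}(b)>0,\qquad A_{jl}(q_r)=(r-j)(r-l)\,\varepsilon^2 .
\end{equation}
Exchanging $A$ and $B$ in the formula defines $B_{jl}$, which satisfies
(\ref{values}) with $a$ and $b$ exchanged.

\begin{lemma}\label{fan}
The fan is a simplicial polytope, and it is triangulated by the $m+1$
tetrahedra $(a,b,q_j,q_{j+1})$, $j=0,\dots,m$.
\end{lemma}

\proof The plane $A=B$ contains all $q_j$ and meets $(a,b)$ in its midpoint
$o$. The points $o,q_0,\dots,q_{m+1}$ are, in this order, the vertices of a
convex polygon: the side $(o,q_0)$ is supported by $C$, and the side
$(q_j,q_{j+1})$ by $A_{j,j+1}$. The fan is the union of the two pyramids over
this polygon with apexes $a$ and $b$. Hence its facets are the triangles
$(a,q_j,q_{j+1})$, $(b,q_j,q_{j+1})$, $(a,b,q_0)$ and $(a,b,q_{m+1})$. Cutting
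the polygon into the triangles $(o,q_j,q_{j+1})$ gives the stated tetrahedra.
\endofproof

\subsection{Constructing a Polytope from a Frame}

\begin{definition}\label{framedef}
A {\em frame} is a list of triangles $\Delta^i=(a^i,q^i,b^i)$, $i=1,\dots,N$,
together with affine functions $A^i,B^i$, all rational, with the following
property. The function $A^i$ vanishes at $a^i$ and $q^i$, the function $B^i$
vanishes at $b^i$ and $q^i$, and each of them is positive at the other $3N-2$
corners in the list. The segment $(a^i,b^i)$ is the {\em base} of $\Delta^i$.
\end{definition}

In other words, the two sides of $\Delta^i$ at $q^i$ are edges of the convex
hull of the frame, while the base may run through the interior.

Replace every $\Delta^i$ by its fan $F^i$, using the same $m$ and
$\varepsilon$ throughout. Let $X$ be the set of vertices of all the fans, and
let $P=\conv X$. We require of $\varepsilon$ that
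\begin{equation}\label{small}
\mbox{all $A^i_{jl}$ and $B^i_{jl}$ are positive at the vertices of all fans
other than $F^i$.}
\end{equation}
These are strict polynomial inequalities in $\varepsilon$ of degree at most
four. They hold at $\varepsilon=0$, where $A^i_{jl}=A^i$, $B^i_{jl}=B^i$, and
each fan shrinks to its triangle. For the rest of this section we assume
(\ref{small}).

\begin{lemma}\label{facets}
Suppose that $Y\subseteq X$ contains the vertices $a,b,q_j,q_l$ of some fan,
where $j<l$, but no vertex $q_r$ of that fan with $j<r<l$. Then $(a,q_j,q_l)$
and $(b,q_j,q_l)$ are facets of $\conv Y$. In particular, $X$ is the vertex set
of $P$, and the vertices of each fan form a vertex-edge chain of $P$.
\end{lemma}

\proof By (\ref{values}) and (\ref{small}), $A_{jl}$ vanishes at $a,q_j,q_l$
and is positive on the rest of $Y$. The same holds for $B_{jl}$ and
$b,q_j,q_l$. For the last sentence take $Y=X$ and $l=j+1$.
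\endofproof

\subsection{Constructing a Small Triangulation}

We now triangulate $P$ so that some of the fans are cut as in Lemma \ref{fan}.
It suffices that each of these fans can be separated by a plane from the
earlier ones. Lifting along separating planes is in the spirit of the bending
argument of Goodman and Pach \cite{GP88}.

\begin{proposition}\label{upper}
Let $I\subseteq\{1,\dots,N\}$. Suppose that for each $i\in I$ some affine
function $g^i$ is positive on $F^i$ and negative on all $F^j$ with $j\in I$,
$j<i$. Then
\[
t(P)\le m\,(2N-|I|)+N+\binom{4N}{4}.
\]
\end{proposition}

\proof Let $Y$ arise from $X$ by omitting the inner vertices of the fans $F^i$
with $i\notin I$. We first triangulate $\conv Y$ and then put these points
back.

\smallskip\noindent{\em The fans in $I$.}
Go through $I$ in increasing order, and multiply each $g^i$ by a positive
constant so large that $g^i>g^j$ on $F^i$ for all earlier $j\in I$. For later
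$j\in I$ we have $g^i>0>g^j$ on $F^i$ in any case. For $i\in I$, lift each
vertex $p$ of $F^i$ to height $g^i(p)$. Lift the remaining points of $Y$ above
the graphs of all $g^i$. Then the lifted vertices of $F^i$ lie on the graph of
$g^i$, and all other lifted points lie strictly above it. So every $F^i$ with
$i\in I$ is a cell of the resulting subdivision of $\conv Y$.

Refine the subdivision to a triangulation. As the fans are simplicial, we may
replace the part inside each $F^i$, $i\in I$, by the $m+1$ tetrahedra of Lemma
\ref{fan}. The four facets of $F^i$ at an inner vertex are also facets of
$\conv Y$, by Lemma \ref{facets}. Thus $F^i$ and $\conv Y$ coincide near that
vertex, and no tetrahedron outside $F^i$ contains it. The tetrahedra outside
these fans are therefore spanned by the $4N$ points
$a^i,b^i,q^i_0,q^i_{m+1}$, $i=1,\dots,N$. So far we have at most
$(m+1)|I|+\binom{4N}{4}$ tetrahedra.

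\smallskip\noindent{\em The other fans.}
Take these fans one at a time, and place $q_1,\dots,q_m$ in this order. Just
before $q_j$ is placed, $(a,q_{j-1},q_{m+1})$ and $(b,q_{j-1},q_{m+1})$ are
facets of the current polytope, by Lemma \ref{facets}. By (\ref{values}), $q_j$
violates the inequalities of both, so it is joined to both. The two new
tetrahedra share the triangle $(q_{j-1},q_j,q_{m+1})$. Their other four
triangles at $q_j$ are facets of the enlarged polytope, again by Lemma
\ref{facets}. Hence the two tetrahedra fill a neighborhood of $q_j$ in that
polytope, and there is no further new tetrahedron. Altogether this step adds
$2m(N-|I|)$ tetrahedra, and the bound follows.
\endofproof

\section{The Transformation from Independent Set}\label{transformation}

Let $\alpha(G)$ be the largest size of an independent set in a graph $G$.
Deciding whether $\alpha(G)\ge r$ for given $G$ and $r$ is NP-complete
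\cite{GJ79}. Let $G$ have vertices $1,\dots,n$ and edges numbered $1,\dots,k$.
We may assume $k\ge1$ and $r\le n$.

Replace every edge $e$, with ends $u$ and $v$, by a path $u,\,e_u,\,e_v,\,v$
through two new nodes. The resulting graph $H$ has $N=n+2k$ nodes. As Poljak
\cite{Pol74} observed,
\begin{equation}\label{poljak}
\alpha(H)=\alpha(G)+k .
\end{equation}
Indeed, an independent set of $G$ misses an end of each path, so one new node
per path can be added to it. Conversely, an independent set of $H$ contains at
most one new node of each path, and none if it contains both ends. So deleting
at most one node per path leaves an independent set of $G$.

We order the nodes of $H$ as follows: first $1,\dots,n$, then the two new nodes
of edge $k$, then those of edge $k-1$, and so on down to edge $1$.

\subsection{The Frame of a Graph}

\begin{definition}\label{represent}
A frame with one triangle $\Delta^i$ for each node $i$ of $H$, listed in the
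above order, {\em represents} $H$ if it satisfies two conditions:
\begin{enumerate}
\item {\em (Crossing)} If $i$ and $j$ are adjacent, the bases of $\Delta^i$ and
$\Delta^j$ meet in their relative interiors.
\item {\em (Separation)} Each $\Delta^i$ comes with a rational affine function
$g^i$ that is positive on $\Delta^i$, and negative on $\Delta^j$ whenever $j$
precedes $i$ and is not adjacent to $i$.
\end{enumerate}
\end{definition}

\subsection{Using the Frame}

\begin{lemma}\label{using}
Let $m=(4N)^4$. From a frame representing $H$ one can compute in polynomial
time a convex $3$-polytope $P$ with
\[
m\,(2N-\alpha(H))\;\le\;t(P)\;<\;m\,(2N-\alpha(H)+1).
\]
\end{lemma}

\proof Construct $P$ as in Section \ref{blocks}. Besides (\ref{small}), require
that the separation condition holds for the vertices of the fans in place of
the corners of the triangles. In all, these are polynomially many strict
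inequalities of degree at most four in $\varepsilon$, and they hold at
$\varepsilon=0$. So Lemma \ref{open} provides $\varepsilon$, and with it the
$N(m+4)$ vertices of $P$, in polynomial time.

Consider any triangulation of $P$, and let $J$ be the set of nodes whose bases
are edges of it. By the crossing condition, $J$ is independent. The $N$ chains
have disjoint vertex sets, so no tetrahedron has three vertices in each of two
chains. Adding up Lemma \ref{count} over all chains, we find at least
$m|J|+2m(N-|J|)=m(2N-|J|)$ tetrahedra. This proves the lower bound.

For the upper bound apply Proposition \ref{upper} to a largest independent set
$I$ of $H$, and note that $N+\binom{4N}{4}<m$.
\endofproof

\subsection{Constructing the Frame}

\begin{lemma}\label{constructing}
A frame representing $H$ can be computed from $G$ in polynomial time.
\end{lemma}

The picture to keep in mind is this. The base for a vertex $w$ of $G$ is a
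vertical pole over the point $(w,w^2)$ of the parabola $y=x^2$. Each edge $e$
has its own horizontal level. The bases for $e_u$ and $e_v$ lie on that level,
over the tangents to the parabola at $u$ and $v$. They cross each other, and
each meets its own pole and leaves all other poles on one side. Widths grow
quickly with $e$, and heights still more quickly. Seen from one edge, the lower
edges are therefore almost at the origin, and the higher ones almost straight
above.

\medskip
\proof Let $M=100n^2$ and $L=M^{3k^2}$. In the coordinates $(x,y,z)$ of
$\mathbb{R}^3$ put
\[
\ell_w=2wx-w^2-y,\qquad w=0,\dots,n .
\]
For a vertex $w$ of $G$, the triangle $\Delta^w$ and its functions are
\begin{gather*}
a^w=(w,\,w^2,\,L-2w^2),\qquad q^w=(w,\,L-2w^2,\,w^2),\qquad
b^w=(w,\,w^2,\,w^2),\\
A^w=L-y-z-2wx+w^2,\qquad B^w=z-2wx+w^2 .
\end{gather*}
For an edge $e$ with ends $u<v$ we use the affine {\em local coordinates}
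\[
s=\ell_u/M^e,\qquad t=\ell_v/M^e,\qquad h=z/M^{2e^2}.
\]
In these coordinates the triangles $\Delta^{e_u}=(a,q,b)$ and
$\Delta^{e_v}=(a',q',b')$, and their functions $A,B$ and $A',B'$, are the same
for every edge. The following table defines them, and lists the value of each
function at each of the six {\em corners of $e$}.
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{l|ccc|ccc}
 & a & q & b & a' & q' & b'\\
\hfill\scriptstyle(s,t,h)
 &\scriptstyle(0,-3,3)&\scriptstyle(1,0,1)&\scriptstyle(0,1,3)
 &\scriptstyle(-3,0,3)&\scriptstyle(0,2,7)&\scriptstyle(2,0,3)\\ \hline
A\phantom{'}=3-7s+5t+4h & 0 & 0 & 20 & 36 & 41 & 1\\
B\phantom{'}=1-3s-7t+2h & 28 & 0 & 0 & 16 & 1 & 1\\
A'=3+2s-5t+h & 21 & 6 & 1 & 0 & 0 & 10\\
B'=3-3s-5t+h & 21 & 1 & 1 & 15 & 0 & 0
\end{array}
\]
All numbers in the construction are rationals with $O(k^2\log n)$ bits, and
they can be computed in polynomial time. It remains to check Definitions
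\ref{framedef} and \ref{represent}.

\smallskip\noindent{\em Two estimates.}
Consider a corner of an edge $f$ with ends $u<v$. By the table, $|\ell_u|$ and
$|\ell_v-\ell_u|$ are at most $3M^f$ there. Hence
$2x=u+v+(\ell_v-\ell_u)/(v-u)$ has absolute value at most $4M^f$, and
$\ell_w=\ell_u+2x(w-u)+u^2-w^2$ has absolute value at most $8nM^f$. Moreover
$z\ge M^{2f^2}$, and $2f^2-2(f-1)^2\ge f+1$. So at every corner of $f$
\begin{equation}\label{estimates}
12\,|\ell_w|<M^{f+1}\quad(0\le w\le n),\qquad
z/M^{2e^2}\ge M^{f+1}\quad(0\le e<f).
\end{equation}

\smallskip\noindent{\em The functions of a vertex $w$.}
Write
\[
A^w=(L-y-z-x^2)+(x-w)^2,\qquad B^w=(z-x^2)+(x-w)^2 .
\]
Let $v$ be any vertex of $G$. The first summand of $A^w$ vanishes at $a^v,q^v$
and is positive at $b^v$. The first summand of $B^w$ vanishes at $b^v,q^v$ and
is positive at $a^v$. The second summand equals $(v-w)^2$ on $\Delta^v$. So
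both functions have the required signs at the corners of $\Delta^v$. At a
corner of an edge, (\ref{estimates}) with $e=0$ gives
$|y|+|2wx-w^2|=|\ell_0|+|\ell_w-\ell_0|<z$. Also $z\le7M^{2k^2}<L/2$. Hence
$B^w>0$ and $A^w>L-2z>0$ there.

\smallskip\noindent{\em The functions of an edge $e$.}
Let $\varphi$ be one of the four functions in the table. It has the required
signs at the corners of $e$, and we must show that it is positive at all other
corners. Since $h>0$ at every corner, the coefficients in the table give
\[
\varphi\ge1+h-12\max(|s|,|t|).
\]
At a corner of an edge $f<e$ we have $12\max(|s|,|t|)<1$ by (\ref{estimates}).
The same is true at every $b^w$, because $\ell_u(b^w)=-(u-w)^2$ and likewise
for $v$. At a corner of an edge $f>e$ we have $12\max(|s|,|t|)<M^{f+1}\le h$ by
(\ref{estimates}). So $\varphi>0$ at all these points. Finally, $\varphi$
increases with $z$. It also increases with $y$, since its coefficients of $s$
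and $t$ have a negative sum. Therefore $\varphi(a^w)$ and $\varphi(q^w)$ exceed
$\varphi(b^w)>0$. We have shown that the triangles form a frame.

\smallskip\noindent{\em Crossing.}
We use the local coordinates of $e$. The bases $(a,b)$ and $(a',b')$ cross at
$(0,0,3)$. Let $\eta=(u-v)^2/M^e$, so that $0<\eta<1$. The base of $\Delta^u$
lies on the line $s=0$, $t=-\eta$ and runs from $h<3$ to $h>3$. So it crosses
$(a,b)$ at $(0,-\eta,3)$. Likewise the base of $\Delta^v$ crosses $(a',b')$ at
$(-\eta,0,3)$.

\smallskip\noindent{\em Separation.}
For a vertex $w$ take $g^w=x-w+\frac12$. For the node $e_u$ take
\[
g=8+8\ell_u-h,\qquad\mbox{where } h=z/M^{2e^2}.
\]
On $\Delta^{e_u}$ we have $\ell_u\ge0$ and $h\le7$, so $g>0$. The earlier nodes
that are not adjacent to $e_u$ are the vertices $w\ne u$ and the new nodes of
the edges $f>e$. On $\Delta^w$ we have $x=w$ and $y\ge w^2$, so
$\ell_u\le-(u-w)^2\le-1$ and $g\le-h<0$. At a corner of $f>e$,
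(\ref{estimates}) gives $g<8+\frac23M^{f+1}-M^{f+1}<0$. The node $e_v$ is
treated in the same way, with $\ell_v$ in place of $\ell_u$.
\endofproof

\noindent{\em Proof of Theorem \ref{main}:}
A triangulation is a set of quadruples of vertices, so it has polynomial
length. To verify one, check that the quadruples span tetrahedra, that any two
of these are disjoint or meet in a common face, and that their volumes add up
to the volume of $P$. Hence the problem is in NP.

Given $G$ and $r$, compute $P$ by Lemmas \ref{constructing} and \ref{using},
and put
\[
K=m\,(2N-k-r+1)-1 .
\]
By (\ref{poljak}) and Lemma \ref{using}, we have $t(P)\le K$ if
$\alpha(G)\ge r$, and $t(P)\ge K+1$ if $\alpha(G)\le r-1$.
\endofproof

\section{Related Problems and Conclusions}\label{conclusions}

The transformation determines $t(P)$ up to a small error, and this is what lies
behind the corollary.

\medskip
\noindent{\em Proof of Corollary \ref{maincoro}:}
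For part (1) we use the following known result \cite{AK00}. There is a
$\delta_0>0$ such that, unless $P=NP$, no polynomial algorithm finds an
independent set of size at least $(1-\delta_0)\alpha(G)$ in every cubic graph
$G$. For cubic $G$ we have $N=4n\le16\,\alpha(G)$. A triangulation of our
polytope of size at most $(1+\delta)t(P)$ has at most
$m(2N-\alpha(H)+1+2N\delta)$ tetrahedra. By the proof of Lemma \ref{using}, the
bases it uses give an independent set of $H$ with at least
$\alpha(H)-1-2N\delta$ nodes. The proof of (\ref{poljak}) turns this into an
independent set of $G$ with at least $(1-32\delta)\alpha(G)-1$ vertices. Take
$\delta=\delta_0/64$. Then this number is at least $(1-\delta_0)\alpha(G)$ as
soon as $n\ge8/\delta_0$, and smaller graphs can be solved by enumeration.

For part (2), observe that the proof of Lemma \ref{count}, and with it the
lower bound of Lemma \ref{using}, applies unchanged to triangulations with
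additional interior vertices. The upper bound remains valid as well.
\endofproof

\noindent{\bf Remarks:}

1) Coning from a vertex approximates $t(P)$ within a factor of two (see
\cite{ORo00}). We do not know the best factor that can be achieved in
polynomial time.

2) Two features of our proof have counterparts elsewhere. Chleb\'{\i}k and
Chleb\'{\i}kov\'a \cite{CC05} realize subdivided graphs as intersection graphs
of boxes in $\mathbb{R}^3$. Dorfer \cite{Dor26} proves that the flip distance
of triangulations of a convex polygon is NP-complete by blowing up pairs of
triangles and studying a conflict graph, following earlier work on non-crossing
spanning trees. There the relevant sets of nodes are acyclic rather than
independent. We use no result of these papers.

3) As in \cite{BDR04}, the coordinates have polynomial encoding length but are
not polynomially bounded. Our argument therefore does not decide whether the
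problem is NP-hard in the strong sense.

\begin{thebibliography}{BBDR00}

\bibitem[AK00]{AK00}
P.~Alimonti and V.~Kann.
Some APX-completeness results for cubic graphs.
{\em Theoret. Comput. Sci.} 237 (2000), 123--134.

\bibitem[BBDR00]{BBDR00}
A.~Below, U.~Brehm, J.~A. De~Loera, and J.~Richter-Gebert.
Minimal simplicial dissections and triangulations of convex 3-polytopes.
{\em Discrete Comput. Geom.} 24 (2000), 35--48.

\bibitem[BDR04]{BDR04}
A.~Below, J.~A. De~Loera, and J.~Richter-Gebert.
The complexity of finding small triangulations of convex 3-polytopes.
{\em J. Algorithms} 50 (2004), 134--167. arXiv:math/0012177.

\bibitem[BE92]{BE92}
M.~Bern and D.~Eppstein.
Mesh generation and optimal triangulation.
In {\em Computing in Euclidean Geometry}, World Scientific, 1992, 23--90.

\bibitem[CC05]{CC05}
M.~Chleb\'{\i}k and J.~Chleb\'{\i}kov\'a.
Approximation hardness of optimization problems in intersection graphs of
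$d$-dimensional boxes.
In {\em Proc. 16th ACM-SIAM Symposium on Discrete Algorithms}, 2005.

\bibitem[DRS10]{DRS10}
J.~A. De~Loera, J.~Rambau, and F.~Santos.
{\em Triangulations: Structures for Algorithms and Applications}.
Springer, 2010.

\bibitem[Dor26]{Dor26}
J.~Dorfer.
Flip distance between triangulations of convex polygons is NP-complete.
arXiv:2602.22874, 2026.

\bibitem[GJ79]{GJ79}
M.~R. Garey and D.~S. Johnson.
{\em Computers and Intractability}. Freeman, 1979.

\bibitem[GP88]{GP88}
J.~E. Goodman and J.~Pach.
Cell decomposition of polytopes by bending.
{\em Israel J. Math.} 64 (1988), 129--138.

\bibitem[ORo00]{ORo00}
J.~O'Rourke.
Computational geometry column 40.
{\em Internat. J. Comput. Geom. Appl.} 10 (2000), 649--651.

\bibitem[Pol74]{Pol74}
S.~Poljak.
A note on stable sets and colorings of graphs.
{\em Comment. Math. Univ. Carolinae} 15 (1974), 307--309.

\bibitem[RS92]{RS92}
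J.~Ruppert and R.~Seidel.
On the difficulty of triangulating three-dimensional nonconvex polyhedra.
{\em Discrete Comput. Geom.} 7 (1992), 227--253.

\bibitem[STT88]{STT88}
D.~D. Sleator, R.~E. Tarjan, and W.~P. Thurston.
Rotation distance, triangulations, and hyperbolic geometry.
{\em J. Amer. Math. Soc.} 1 (1988), 647--681.

\end{thebibliography}

\end{document}
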